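\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb C}
\def\FF{\mathbb F}
\def\KK{\mathbb K}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{{\cal O}}
\def\T{{\cal T}}
\def\V{{\cal V}}
\def\PP{{\bf P}}
\def\im{\mathop{\rm im}\nolimits}
\def\hyp{\mathop{\rm Hyp}\nolimits}
\def\res{\mathop{\rm Res}\nolimits}
\def\sq{\mathop{\rm Sq}\nolimits}
\def\tor{\mathop{\rm Tor}\nolimits}
\let\ov\overline
\let\wh\widehat
\let\pa\partial

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\example{\refstepcounter{theorem}\paragraph{Example \thetheorem}}
\def\proof{\paragraph{Proof}}
\def\qed{\hfill$\square$\medskip}
\def\head#1{\bigskip\centerline{\bf #1}\medskip}

\begin{document}

\title{Quadric Bundles with Arbitrary Degeneration}
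\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A {\bf triple} $\T=(E,L,b)$ of rank $r$ on a space $X$ is a complex vector
bundle $E$ of rank $r$ with a symmetric bilinear form $b$ valued in a line
bundle $L$. Non-degenerate triples are the principal bundles for the group
$GO(r)$ of orthogonal similitudes, so their characteristic classes are the
elements of $H^*(BGO(r))$. The {\bf quadric bundle} $Q=[\T]$ is the triple
taken up to tensoring with line bundles. The classes which depend only on $Q$
are the {\bf quadric invariants}.

Let $Y\subset X$ be a {\bf topological divisor}, that is, a closed subspace
with a neighbourhood identified with a real plane bundle $\pi:N\to Y$. There
is a Gysin boundary map
$$\pa:H^*(X-Y)\to H^{*-1}(Y).$$
It is defined for every commutative coefficient ring $R$ if $N$ is oriented,
and for $R=\FF_2$ in any case. We are concerned with the following question.

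\medskip

{\it If $\T$ is a triple on $X$ which is non-degenerate on $X-Y$, and
$\alpha\in H^*(BGO(r))$, what is $\pa(\alpha(\T_{X-Y}))$?}

\medskip

For quadric invariants, [B-N] attributes this question to Narasimhan.
Nitsure [N] answered it for the Brauer class of a conic bundle degenerating
into pairs of distinct lines. Holla and Nitsure [H-N 2] answered it in all
ranks for {\bf mild} degenerations, those in which $b$ has corank exactly $1$
at every point of $Y$. Their main theorem is the formula
\begin{equation}\label{HN}
\pa(\alpha(Q_{X-Y}))=\ov m\cdot(\delta\alpha)(\T^{Q_Y}).
\end{equation}
Here $\ov m$ is the parity of the vanishing multiplicity $m$ of $\det(b)$
along $Y$, the triple $\T^{Q_Y}$ is the non-degenerate quotient of $\T_Y$
twisted by $\ker(b_Y)^{-1}$, and $\delta\alpha$ is a universal class for
$GO(r-1)$. Bhaumik and Nitsure [B-N] proved the analogue in mod $2$ \'etale
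cohomology for regular pairs of schemes and stacks, again for mild
degenerations. These are the most general results that we know of.

In higher corank, $Q_Y$ and $m$ do not determine the boundary, and an even $m$
does not force it to vanish (Example \ref{conics}). If the corank varies along
$Y$, there is not even a non-degenerate quotient bundle. In this paper we
answer the question with no hypothesis on $b$ along $Y$, for all
characteristic classes. The answer is in terms of two virtual triples on $Y$,
which we now describe.

All spaces are paracompact and of CW homotopy type. We take $Y$ to be a
connected CW complex of finite dimension. Nothing is lost by this: for a class
of degree $q$ we can pull everything back to the $q$-skeleton of a CW model of
a component of $Y$, which has the same $H^{q-1}$ as that component. For a
vector bundle $M$, we write $M_o$ for the complement of its zero section. For
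a line bundle $M$ on $Y$, let $\pa_M:H^*(M_o)\to H^{*-1}(Y)$ be the Gysin map,
and let $G(Y,M)$ be the Grothendieck group of non-degenerate $M$-valued
triples under orthogonal sum. Its elements are the {\bf virtual triples}.

Suppose that $N$ is oriented, and regard it as a complex line bundle. Put
$$L_0=L_Y,\qquad L_1=L_Y\otimes N^{-1}.$$
Let $\tau$ be the tautological section of $\pi^*N$. An $L_1$-valued triple
$\V=(F,L_1,q)$ on $Y$ gives the triple $\tau\V=(\pi^*F,\pi^*L_0,\tau\otimes q)$
on $N$. A {\bf residue pair} for $\T$ is a pair $\rho_0\in G(Y,L_0)$,
$\rho_1\in G(Y,L_1)$ such that
\begin{equation}\label{pair}
\T_{N_o}=\pi^*\rho_0+\tau\rho_1\quad\mbox{in } G(N_o,\pi^*L_0).
\end{equation}

Over $M_o$ the line bundle $M$ is trivialized, so $\rho\in G(Y,M)$ becomes a
virtual orthogonal bundle, or equivalently a virtual real bundle, which we
call $\rho^o$. For $f\in H^*(BO;R)$ put
$$(df)(\rho)=\pa_M f(\rho^o),\qquad
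(Df)(\rho_0,\rho_1)=\pa_{L_0}\pa_{L_1}f(\rho_0^o+\rho_1^o),$$
the sum being formed on $(L_0)_o\times_Y(L_1)_o$. Both classes lie in
$H^*(Y;R)$. On triples of rank $r$, $df$ is the image of $f|_{BO(r)}$ under
the Gysin map $d$ of the $\C^*$-bundle $BO(r)\to BGO(r)$. By a
{\bf Chern polynomial} we mean a polynomial over $R$ in the Chern classes of
$E$ and $L$.

\medskip

{\bf Main Theorem } {\it Let $Y\subset X$ be a topological divisor with
oriented normal bundle, and let $R$ be any commutative ring. Let $\T=(E,L,b)$
be any triple of rank $r$ on $X$ which is non-degenerate on $X-Y$, and let
$m\in\Z$ be the winding number of $\det(b)$ around $Y$.

(i) The triple $\T$ has a canonical residue pair, of virtual ranks $r-m$ and
$m$.

(ii) Every $\alpha\in H^*(BGO(r);R)$ can be written as $\alpha=\gamma+df$,
where $\gamma$ is a Chern polynomial and $f\in H^*(BO;R)$.

(iii) For any such expression, and any residue pair $(\rho_0,\rho_1)$,
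$$\pa(\alpha(\T_{X-Y}))=(Df)(\rho_0,\rho_1).$$
This class is killed by $2$. If $R=\FF_2$ and $\sum f'\otimes f''$ is the
Whitney coproduct of $f$, then
$$\pa(\alpha(\T_{X-Y}))=\sum\,(df')(\rho_0)\cdot(df'')(\rho_1).$$}

For instance, the total class $a=\sum_i dw_i$ satisfies
$\pa\,a(\T)=a(\rho_0)\,a(\rho_1)$. Formula (\ref{HN}) is recovered in Remark
\ref{mild}. We also prove three complements.

{\bf (1) } If $N$ is not orientable, residues exist after a base change which
is injective on mod $2$ cohomology, and they again determine the boundary of
every class (Theorem \ref{nonorientable}). Thus all topological divisors are
covered.

{\bf (2) } If $\T$ is holomorphic, a residue pair is given by two explicit
bundles of ranks $r+m$ and $m$, built from the Laurent expansion of $b^{-1}$
across $Y$ (Theorem \ref{holomorphic}). The corank of $b$ may jump.

{\bf (3) } The formula holds in mod $2$ \'etale cohomology for a regular
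divisor $Y$ in a separated regular noetherian scheme $X$ of finite dimension
over $\Z[1/2]$, and for every non-degenerate triple on $X-Y$, whether or not
it extends to $X$ (Theorem \ref{etale}). Unlike [B-N], we do not treat stacks.

\medskip

{\bf Sketch of the proof } Near $Y$, the form $b$ is a family of loops of
non-degenerate symmetric matrices. By Bott's theorem, such loops can stably be
deformed, coherently in families, to loops $q_0\oplus tq_1$. This gives (i).
Part (ii) comes from the mod $2$ cohomology of $BGO(r)$, found in [H-N 1], by
a Bockstein calculation. For (iii), the boundary of $df$ is an integral over
the fibres of the torus bundle $N_o\times_YL_o$. A change of coordinates on
the torus separates the two residues.

\medskip

The model for (\ref{pair}) is Springer's theorem [S] on quadratic forms over
complete discretely valued fields. At the generic point of an algebraic
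divisor it leads to classical residue formulas in Galois cohomology (see
[G-M-S]), but these miss the classes that vanish generically (Example
\ref{jump}). Decompositions of this kind are familiar in Witt theory (see
[Ba], and [K-S-W] for $X\times\mathbb G_m$). Our $\rho_1$ is a twisted version
of the Maslov index of a family of loops, whose relation to Bott periodicity
is the subject of [B-L]. What we add is the use of these ideas to obtain the
boundary of every characteristic class on the whole of $Y$.

Section 2 proves (ii), and Section 3 proves (i). Section 4 proves (iii) and
treats non-orientable $N$. The holomorphic and algebraic cases occupy Sections
5 and 6, and Section 7 contains explicit formulas and examples.

\section{Characteristic classes and Gysin maps}

\head{Generalities on triples}

Isometries of $M$-valued triples are taken to be the identity on $M$. The
fibrewise isometries between two non-degenerate triples of rank $n$ form a
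bundle with fibre $O(n)$. By homotopy lifting, a non-degenerate $M$-valued
triple on $Y\times[0,1]$ is therefore a pullback from $Y$. In particular,
forms which are homotopic through non-degenerate forms are isometric.

For a vector bundle $F$, let $\hyp_M(F)$ be the hyperbolic $M$-valued triple
on $F\oplus(F^*\otimes M)$. For a non-degenerate triple $\V=(F,M,q)$, the
orthogonal bundle $\V^o$ carries the form $q/l$ at the point $l\in M_o$. It is
the complexification of a real bundle, unique up to isomorphism. The
assignment $\V\mapsto\V^o$ is additive, so it extends to $G(Y,M)$.

\head{Change of coefficients}

Call an operation $\theta:H^*(-;\FF_2)\to H^*(-;R)$ {\bf elementary} if it is
induced by an additive map $\FF_2\to R$, or is the integral Bockstein followed
by an additive map $\Z\to R$. Such operations are killed by $2$, and commute
with the Gysin maps of complex line bundles.

\begin{lemma}\label{coefficients}
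Let $B$ be a CW complex with finite skeleta. Suppose that $H^*(B;\Z)$ is the
direct sum of a free group $A$ and a group killed by $2$. Then $H^*(B;R)$ is
additively generated by $A\otimes R$ and the images of the elementary
operations.
\end{lemma}

\proof Use the exact sequence
$$0\to H^q(B;\Z)\otimes R\to H^q(B;R)\to\tor(H^{q+1}(B;\Z),R)\to0,$$
which is natural in the group $R$. The torsion of $H^q(B;\Z)$ is the image of
the Bockstein. The last term is generated by the images of
$\tor(H^{q+1}(B;\Z),\FF_2)$ under the additive maps $\FF_2\to R$. \qed

The lemma applies to $BO(r)$, $BO$ and $BSO(2n+1)$, with $A$ the polynomial
ring on the Pontryagin classes (see [Br]). It follows that
$H^*(BO;R)\to H^*(BO(r);R)$ is surjective, and that each $f\in H^*(BO;R)$ is a
polynomial in Pontryagin classes plus a class killed by $2$.

\head{The classes $df$}

Let $\iota:BO(r)\to BGO(r)$ be the projection and let $\lambda=c_1(L)$. The
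Gysin sequence shows that $\im(d)$ is the annihilator of $\lambda$, and that
$\ker(\iota^*)$ is generated by $\lambda$. By [H-N 1], the ring
$H^*(BGO(2n);\FF_2)$ is generated by the algebraically independent classes
$\lambda$ and $b_{4i}=c_{2i}(E)$, $1\le i\le n$, together with the classes
$a_{2i-1}=dw_{2i}$ and $d_T=d(\prod_{i\in T}w_{2i})$. Hence
\begin{equation}\label{modtwo}
H^*(BGO(2n);\FF_2)=\FF_2[\lambda,b_4,\ldots,b_{4n}]\oplus\im(d).
\end{equation}

\begin{proposition}\label{span}
For every $r$ and $R$, each element of $H^*(BGO(r);R)$ is the sum of a Chern
polynomial and a class $df$ with $f\in H^*(BO;R)$.
\end{proposition}

\proof For $R=\FF_2$ and $r$ even, this is (\ref{modtwo}). For $r=2n+1$, the
discriminant shows that $L$ is the square of $K=\det(E)\otimes L^{-n}$. So
$\lambda=0$ mod $2$, and $d$ is surjective for $R=\FF_2$.

An elementary operation takes Chern polynomials to Chern polynomials and
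commutes with $d$. It is therefore enough to show that $BGO(r)$ satisfies the
hypothesis of Lemma \ref{coefficients}, with $A$ consisting of Chern
polynomials. For odd $r$ we have $GO(r)=\C^*\times SO(r)$, and we take for $A$
the ring generated by $c_1(K)$ and the $c_{2i}(E\otimes K^{-1})$.

For $r=2n$, let $A=\Z[\lambda,c_2,c_4,\ldots,c_{2n}]$. If $p$ is an odd prime
then $H^*(BO(2n);\FF_p)=\FF_p[c_2,\ldots,c_{2n}]$. So $\iota^*$ is onto mod
$p$, multiplication by $\lambda$ is injective, and $H^*(BGO(2n);\FF_p)=A/p$.

For $p=2$, put $I=\im(d)$ and $J=\FF_2[b_4,\ldots,b_{4n}]$. By (\ref{modtwo}),
the Gysin sequence gives an exact sequence of complexes under $\sq^1$,
$$0\to J\oplus I\stackrel{\iota^*}{\longrightarrow}H^*(BO(2n);\FF_2)
\stackrel{d}{\longrightarrow}I\to0,$$
where $d$ has degree $-1$ and $\sq^1J=0$. The $\sq^1$-cohomology of the middle
term is $\FF_2[w_2^2,\ldots,w_{2n}^2]$, onto which $J$ maps isomorphically.
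The long exact sequence thus gives $H^{q-1}(I,\sq^1)\cong H^{q+1}(I,\sq^1)$
for all $q$. As $I$ vanishes in negative degrees, it is acyclic.

The second page of the Bockstein spectral sequence of $BGO(2n)$ is therefore
$A/2$. It lies in even degrees, so the spectral sequence stops there. Hence
all torsion in $H^*(BGO(2n);\Z)$ is killed by $2$. Moreover the map from $A$
to the quotient by torsion is bijective modulo every prime, and so is
bijective. \qed

\head{The double Gysin map}

\begin{lemma}\label{double}
Let $\rho_i\in G(Y,L_i)$ for $i=0,1$, and let $f\in H^*(BO;R)$. Then
$2(Df)(\rho_0,\rho_1)=0$. If $R=\FF_2$ and $f$ has coproduct
$\sum f'\otimes f''$, then
$(Df)(\rho_0,\rho_1)=\sum(df')(\rho_0)\,(df'')(\rho_1)$.
\end{lemma}

\proof Up to sign, the Pontryagin classes of $\rho_0^o+\rho_1^o$ are Chern
classes of a virtual complex bundle on $Y$. So $D$ kills the polynomials in
Pontryagin classes, and $f$ differs from such a polynomial by a class killed
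by $2$.

With coefficients $\FF_2$ we have
$f(\rho_0^o+\rho_1^o)=\sum f'(\rho_0^o)f''(\rho_1^o)$, where the two factors
come from $(L_0)_o$ and $(L_1)_o$ respectively. By base change and the
projection formula, $\pa_{L_1}$ takes this to
$\sum f'(\rho_0^o)\,(df'')(\rho_1)$. Now apply $\pa_{L_0}$. \qed

\section{Residues of a degenerating triple}

\head{Loops of quadratic forms}

Let $S_n=GL(n)/O(n)$ be the space of non-degenerate complex symmetric matrices
of size $n$. It deformation retracts to the space of symmetric unitary
matrices. The determinant identifies $\pi_1(S_n)$ and $\pi_1(GL(n))$ with
$\Z$. We parametrize loops by $|t|=1$, and write $\Omega_c$ and $\Lambda_c$
for the spaces of based and free loops of degree $c$. We use the periodicity
theorem in the following form.

\begin{theorem}\label{bott}
{\rm (Bott [Bo]; see also [M], \S\S23--24.)} The rule which takes a subspace
$V$ to the loop $1_{V^\perp}\oplus t\,1_V$ defines maps
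$$Gr_j(\R^{2j})\to\Omega_jS_{2j},\qquad Gr_j(\C^{2j})\to\Omega_jGL(2j),$$
whose connectivities tend to infinity with $j$.
\end{theorem}

(The usual statement is for minimal geodesics from $1$ to $-1$. Multiplying
by the scalar path $t^{1/2}$ turns them into these loops.)

For $n=e+c$, let $Z_{e,c}=GL(n)/(O(e)\times O(c))$. A point of $Z_{e,c}$ is a
decomposition $\C^n=V_0\oplus V_1$ with $\dim V_1=c$, together with
non-degenerate forms $q_i$ on the $V_i$. Define
$$\beta:Z_{e,c}\to\Lambda_cS_n,\qquad (V_0,q_0,V_1,q_1)\mapsto q_0\oplus tq_1.$$

\begin{lemma}\label{connected}
For each $k$, the map $\beta$ is $k$-connected when $e$ and $c$ are both large
enough.
\end{lemma}

\proof Evaluation at $t=1$ makes $\beta$ a map of fibrations over $S_n$. On
fibres it is, up to homotopy equivalence, the map
$Gr_c(\R^n)\to\Omega_cS_n$ given by the rule of Theorem \ref{bott}. Adding
summands $\langle1\rangle$ and $\langle t\rangle$ compares it, by a commutative
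square, with the map for $e=c=j$, where $j$ is as large as we like.

The comparison maps are highly connected when $e$ and $c$ are large. This is
standard for the Grassmannians. On the loop spaces, the comparison map is
homotopic to the one induced by the inclusion $S_n\to S_{2j}$, followed by
composition with a fixed loop, and this inclusion is $n$-connected. \qed

\head{Construction of the residues}

By a {\bf degeneration} on $(N,Y)$ we mean a vector bundle $E_Y$ and a line
bundle $L_0$ on $Y$, with a non-degenerate $\pi^*L_0$-valued form on
$\pi^*E_Y$ over $N_o$. Two degenerations are {\bf homotopic} if their forms
are homotopic through non-degenerate forms. A degeneration is {\bf split} if
it is $\pi^*\V_0\oplus\tau\V_1$ for non-degenerate $L_i$-valued triples $\V_i$
on $Y$.

A triple as in the Main Theorem gives a degeneration, on identifying $E$ and
$L$ over $N$ with the pullbacks of $E_Y$ and $L_Y$. Any two identifications
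which are the identity on $Y$ are homotopic. So the degeneration is well
defined up to homotopy.

\begin{proposition}\label{residues}
There is a unique way of attaching a residue pair $(\rho_0(\T),\rho_1(\T))$ to
each degeneration $\T$ which is additive, is invariant under isomorphism and
homotopy, and gives $(\V_0,\V_1)$ for $\pi^*\V_0\oplus\tau\V_1$. It commutes
with base change and with tensoring by line bundles. If $\T$ has rank $r$ and
its discriminant has winding number $m$, the residues have ranks $r-m$ and $m$.
\end{proposition}

\proof Let $H_i=\hyp_{L_i}(\O)$, and consider the degeneration
$$\T_p=\T\oplus\pi^*H_0^{\oplus p}\oplus\tau H_1^{\oplus p}.$$
Its underlying bundle $E'$ on $Y$ has rank $n=r+4p$, and its discriminant has
winding number $c=m+2p$. Put $e=n-c=r-m+2p$.

We form two fibre bundles $\cal Z$ and $\cal L$ over $Y$. A point of
${\cal Z}_y$ is a decomposition $E'_y=V_0\oplus V_1$ with $\dim V_1=c$,
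together with non-degenerate forms $q_i$ on $V_i$ valued in $(L_i)_y$. A point
of ${\cal L}_y$ is a map from the unit circle of $N_y$ to the space of
non-degenerate $(L_0)_y$-valued forms on $E'_y$, whose discriminant has
winding number $c$. There is a map ${\cal Z}\to{\cal L}$ over $Y$ which sends
$(V_0,q_0,V_1,q_1)$ to $v\mapsto q_0\oplus(v\otimes q_1)$.

In local trivializations this map is $\beta$. By Lemma \ref{connected}, it is
$(\dim Y+1)$-connected on fibres for large $p$. By obstruction theory, it then
induces a bijection on homotopy classes of sections.

Restricted to the unit circle bundle, which is a deformation retract of $N_o$,
the form of $\T_p$ is a section of $\cal L$. A section of $\cal Z$ is a
splitting of $E'$ into non-degenerate triples $\V_0$ and $\V_1$ valued in
$L_0$ and $L_1$. So $\T_p$ is homotopic to a split degeneration
$\pi^*\V_0\oplus\tau\V_1$, and the $\V_i$ are unique up to isometry. Put
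$$\rho_i(\T)=\V_i-pH_i\in G(Y,L_i).$$
Homotopic forms are isometric, so (\ref{pair}) holds. The ranks are $e-2p=r-m$
and $c-2p=m$.

Sums and pullbacks of split degenerations are split. The uniqueness of the
$\V_i$ therefore shows that $\rho_i$ is independent of $p$, is additive and
homotopy invariant, commutes with base change, and has the stated value on
split degenerations. Any assignment with the listed properties is given by the
above formula. Finally, tensor the homotopy from $\T_p$ to
$\pi^*\V_0\oplus\tau\V_1$ with a line bundle $K$. Additivity then gives
$\rho_i(\T\otimes K)=\rho_i(\T)\otimes K$. \qed

\rem There are other residue pairs besides the canonical one. Indeed
$\tau\hyp_{L_1}(F)\cong\pi^*\hyp_{L_0}(F)$ on $N_o$, so hyperbolic summands
can be moved from one residue to the other.

\section{Proof of the Main Theorem}

\head{The boundary formula}

Parts (i) and (ii) are Propositions \ref{residues} and \ref{span}. For (iii),
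let $\alpha=\gamma+df$ and let $(\rho_0,\rho_1)$ be any residue pair. The
class $\gamma(\T_{X-Y})$ extends to $X$, so its boundary is zero. Consider the
two $(\C^*\times\C^*)$-bundles
$$P'=N_o\times_Y(L_0)_o,\qquad P=(L_0)_o\times_Y(L_1)_o.$$
The real bundle $\T^o$ attached to $\T_{N_o}$ lives on $P'$, and by the
definition of $df$,
$$\pa(\alpha(\T_{X-Y}))=\pa_N\pa_{L_0}f(\T^o).$$
Let $\Phi:P'\to P$ be the homeomorphism over $Y$ given by
$$\Phi(v,l)=(l,\ l\otimes v^{-1}).$$
Let $\V_i$ be a non-degenerate $L_i$-valued triple with form $q_i$. At the
point $(v,l)$, the form of $(\pi^*\V_0)^o$ is $q_0/l$, and the form of
$(\tau\V_1)^o$ is
$$(v\otimes q_1)/l=q_1/(l\otimes v^{-1}).$$
These are the forms of $\V_0^o$ and $\V_1^o$ at $\Phi(v,l)$. So (\ref{pair})
gives an equality of virtual real bundles
$$\T^o=\Phi^*(\rho_0^o+\rho_1^o).$$

Up to sign, each of the composites $\pa_N\pa_{L_0}$ and $\pa_{L_0}\pa_{L_1}$
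is integration along the fibre, that is, the edge homomorphism to the top row
of the spectral sequence of $P'\to Y$ or $P\to Y$. As $\Phi$ has degree $\pm1$
on fibres, we get
$$\pa_N\pa_{L_0}f(\T^o)=\pm\,\pa_{L_0}\pa_{L_1}f(\rho_0^o+\rho_1^o)
=\pm(Df)(\rho_0,\rho_1).$$
Lemma \ref{double} shows that the sign is immaterial, and gives the remaining
assertions. \qed

\rem\label{mild} We recover (\ref{HN}) as follows. Let $Q$ be mildly
degenerating, with $N$ oriented so that $m\ge1$. By Section 7 of [H-N 2], $Q$
is represented on $N_o$ by $\langle\tau^m\rangle\oplus\pi^*\T^{Q_Y}$, with
$L_0=N^m$. If $m=1$, a residue pair is $(\T^{Q_Y},\langle1\rangle)$, with $L_1$
trivial. Substituting $(l_0,l_1)=(uv,u)$ and integrating first over
$u\in\C^*$, we find
$$(Df)(\T^{Q_Y},\langle1\rangle)
=\pa_N\,\alpha\big(\langle1\rangle\oplus(\T^{Q_Y})^o\big).$$
The right side is the definition of $(\delta\alpha)(\T^{Q_Y})$. The case of
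general $m$ is pulled back from this one under the power map $N\to N^m$, which
multiplies boundaries by $m$ (compare the multiplicity lemma of [B-N]). By
(iii), only the parity of $m$ matters, whatever the ring $R$. For $m=0$ the
form extends non-degenerately by [H-N 2], and we can take $\rho_1=0$.

\head{Non-orientable normal bundles}

For the rest of this section $N$ is any real plane bundle with a metric, and
the coefficients are $\FF_2$. For $\alpha=\gamma+df$, changing the order of
integration on $P'$ gives
$$\pa(\alpha(\T_{X-Y}))=\pa_{L_0}\big(\pa_Nf(\T^o)\big).$$
Taking $(L_0)_o$ as the new base, we have only to determine $\pa_Nf(W)$ for a
real vector bundle $W$ on $N_o$.

Let $\KK\subset{\rm End}(N)$ be spanned by the identity and the rotations by
right angles. This is a bundle of fields isomorphic to $\C$, and $N$ is a line
bundle over $\KK$. The proof of Proposition \ref{residues} applies unchanged
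to $\KK$-vector bundles. Indeed $\cal Z$, $\cal L$, the map between them and
the winding number are all defined without choosing an isomorphism
$\KK_y\cong\C$.

Every non-degenerate $\KK$-valued form is $W\otimes\KK$ for a real bundle $W$,
unique up to isomorphism, because $O(n,\R)\times\Z/2$ is a maximal compact
subgroup of $O(n,\C)\rtimes\Z/2$. Take the line bundle of values to be $\KK$.
Then a residue pair consists of a virtual real bundle $\rho_0$ on $Y$ and a
virtual $N^{-1}$-valued $\KK$-triple $\rho_1$, and $\tau\rho_1$ is a virtual
real bundle on $N_o$. We put $(df)(\rho_1)=\pa_Nf(\tau\rho_1)$. For oriented
$N$ this agrees with the earlier definition.

\begin{theorem}\label{nonorientable}
Let $N$ be any real plane bundle on $Y$, and $W$ any real vector bundle on
$N_o$. There is a map $g:Y'\to Y$, injective on mod $2$ cohomology, such that
the pullback of $W$ has a residue pair $(\rho_0,\rho_1)$ on $Y'$. For every
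$f\in H^*(BO;\FF_2)$, with coproduct $\sum f'\otimes f''$, we then have
$$g^*\pa_Nf(W)=\sum f'(\rho_0)\cdot(df'')(\rho_1).$$
\end{theorem}

\proof Given a residue pair, the formula follows from the Whitney sum and
projection formulas. To construct $g$, let $k=\dim Y$ and take $p$ large.
Adding a trivial bundle, we may assume that $W$ has rank $n>4p$. Let
$\epsilon\in\{0,1\}$ be the value of $w_1(W)$ on the unit circle of a fibre
$N_y$.

Consider the $n$-dimensional $\KK_y$-spaces of continuous sections of
$W\otimes\KK$ over this circle which map isomorphically to the fibre at each
point. They form a space homeomorphic to $\Omega GL(n)$, whose components are
distinguished by the winding number of the discriminant. Let $Y''\to Y$ be the
bundle formed by the components of winding number $\epsilon+2p$. Over $Y''$,
the tautological bundle of spaces of sections makes $W\otimes\KK$ into a
degeneration. Let $Y'$ be the $(k+2)$-skeleton of a CW approximation to $Y''$,
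and let $(\rho_0,\rho_1)$ be the canonical residue pair on $Y'$. Note that
$H^j(Y'')=H^j(Y')$ for $j\le k+1$.

We claim that $H^j(Y'')\to H^j(Y''_y)$ is onto for $j\le k+1$. Trivialize
$W\otimes\KK$ over the circle at $y$ so that its form becomes
$\hyp(\C^{2p})\oplus\langle t^\epsilon,1,\ldots,1\rangle$. For
$F\in Gr_p(\C^{2p})$, change the trivialization by the loop which is $t$ on
$F$ and $1$ on its Hermitian complement in $\C^n$. This gives a map
$Gr_p(\C^{2p})\to Y''_y$, which is $(k+2)$-connected by Theorem \ref{bott}. In
the new trivialization the form is
$$t\hyp(F)\oplus\hyp(F^\perp)\oplus\langle t^\epsilon,1,\ldots,1\rangle,$$
where $F^\perp$ is the complement of $F$ in $\C^{2p}$. This is a split
degeneration. The $(k+2)$-skeleton of the Grassmannian lifts to $Y'$ up to
homotopy. By Proposition \ref{residues}, $\rho_0$ pulls back there to the real
bundle underlying $F^\perp$, plus a trivial bundle. Its Stiefel-Whitney
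classes are the mod $2$ Chern classes of $F^\perp$, which generate the
cohomology of the Grassmannian. This proves the claim.

By the claim, the rows $j\le k+1$ of the Serre spectral sequence of $Y''\to Y$
have constant coefficients, and are generated over $H^*(Y)$ by permanent
cycles. As $\dim Y=k$, no non-zero differential reaches the bottom row. So
$H^*(Y)$ injects into $H^*(Y'')$, and hence into $H^*(Y')$. \qed

We do not have residues on $Y$ itself in the non-orientable case.

\section{Residues in the holomorphic category}

Let $X$ be a complex manifold and $Y$ a smooth connected divisor. Let
$\T=(E,L,b)$ be a holomorphic triple of rank $r$, non-degenerate on $X-Y$,
whose discriminant vanishes to order $m$ along $Y$. We will obtain a residue
pair from the cokernels of $b$ and $\tau b$. The pairing on such a cokernel is
classical. It occurs as the block Hankel form in systems theory [B-D], and as
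the self-duality of the cokernel sheaf of a quadric bundle [K].

\head{Transversal discs}

We need a tubular neighbourhood which is holomorphic along its fibres. Take a
locally finite cover of $Y$ by open sets $U_i\subset X$ on which $E$ and $L$
are trivial, and which carry holomorphic vector fields $\xi_i$ transverse to
$Y$. Let $\chi_i$ be a subordinate partition of unity on $Y$. For small
$v\in N_y$, write $v\equiv v_i\xi_i(y)$ modulo $T_yY$. Let $\varphi(v)$ be the
point reached from $y$ at time $1$ along the holomorphic vector field
$\sum\chi_i(y)v_i\xi_i$. The map $\varphi$ is smooth, is holomorphic on each
fibre, and induces the identity on $Y$ and on its normal bundle. So near $Y$
it is a tubular neighbourhood.

The trivializations of $E$ give isomorphisms $g_i(v):E_y\to E_{\varphi(v)}$.
Near $Y$, the sum $\sum\chi_i(y)g_i(v)$ identifies $E$ with $\pi^*E_Y$,
holomorphically on fibres. We treat $L$ in the same way, and scale the metric
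of $N$ so that all this is defined on the discs of radius $2$.

On the disc at $y$, with unitary coordinate $t$, the form is now a holomorphic
symmetric matrix $b(t)$, invertible for $t\ne0$. Write
$b(t)^{-1}=\sum_{k\ge-m}h_kt^k$. Let $F$ be the bundle on $Y$ whose fibre
consists of the polynomial maps $N_y\to E_y^*$ of degree at most $m$. It
carries two symmetric forms
$$\psi_0(u,u')=\res_{t=0}\,({}^tu\,b^{-1}u')\,\frac{dt}{t},\qquad
\psi_1(u,u')=\res_{t=0}\,({}^tu\,b^{-1}u')\,dt,$$
with values in $L_0^{-1}$ and in $L_0^{-1}\otimes N=L_1^{-1}$ respectively.
Their block matrices are $(h_{-i-j})$ and $(h_{-i-j-1})$, where
$0\le i,j\le m$.

\begin{theorem}\label{holomorphic}
The forms $\psi_0$ and $\psi_1$ have constant ranks $r+m$ and $m$. Let $\V_i$
be the $L_i$-valued triple dual to the non-degenerate triple $F/\ker(\psi_i)$.
Then on the punctured tubular neighbourhood there is a continuous isometry
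$$\T\oplus\tau\V_1\cong\pi^*\V_0.$$
Hence $(\V_0,-\V_1)$ is a residue pair for $\T$.
\end{theorem}

\proof Fix $y$, and let $\cal A$ be the ring of holomorphic functions on
$|t|<2$. For $|s|<1$ put
$$C={\cal A}^r/b{\cal A}^r,\qquad C_s={\cal A}^r/(t-s)b{\cal A}^r.$$
Counting zeros of determinants, we get $\dim C=m$ and $\dim C_s=r+m$. As
$t^mb^{-1}$ is holomorphic, $t^m(t-s)$ annihilates both spaces, so $F_y$ maps
onto both. On $C_s$ consider the form
$$\langle u,u'\rangle_s=\frac1{2\pi i}\oint_{|t|=1}
({}^tu\,b^{-1}u')\,\frac{dt}{t-s}.$$
The integral vanishes for all $u'$ exactly when $b^{-1}u/(t-s)$ has no poles,
that is, when $u=0$ in $C_s$. So the form is well defined and non-degenerate.
The same argument applies to $\psi_1$ on $C$. Therefore
$F_y/\ker(\psi_0)=C_0$ and $F_y/\ker(\psi_1)=C$, which gives the ranks.

Now let $(y,s)$ vary over the open unit disc bundle of $N$. The forms
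$\langle\ ,\ \rangle_s$ on $\pi^*F$ are continuous and of constant rank. So
the $C_s$ make up a non-degenerate $L_0^{-1}$-valued triple $\cal C$ on the
whole disc bundle. Its restriction to $Y$ is $\V_0^*$, whence
${\cal C}\cong\pi^*\V_0^*$.

For $s\ne0$, the map $u\mapsto(u(s),\,u\bmod b)$ is an isomorphism
$C_s\to E_y^*\oplus C$, by the Chinese remainder theorem. The residue theorem
gives
$$\langle u,u'\rangle_s={}^tu(s)\,b(s)^{-1}u'(s)
+\res_{t=0}\,({}^tu\,b^{-1}u')\,\frac{dt}{t-s}.$$
The first term is the form of $\T^*$. In the second, replace $t-s$ by
$\kappa t-s$ with $0\le\kappa\le1$. This function is a unit near $t=0$, so we
get a homotopy of non-degenerate forms on $C$, ending at $-\psi_1/s$.
Multiplication by $\sqrt{-1}$ removes the sign. Thus
${\cal C}\cong\T^*\oplus(\tau\V_1)^*$ away from $Y$, and the theorem follows
on taking duals. \qed

\rem\label{transversal} Suppose that $b_Y$ has constant corank equal to $m$,
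with kernel $K$. Along the discs, $b$ is the orthogonal sum of a
non-degenerate form and a form of rank $m$ which vanishes on $Y$. The latter
is $\tau$ times a non-degenerate form, since $\det(b)$ has order $m$. So the
canonical residues are $E_Y/K$ with the induced form, and $K$ with the normal
derivative of $b$.

\section{Regular pairs of schemes}

In this section cohomology is \'etale, with coefficients $\FF_2$. Fix a
connected regular base scheme $S$ on which $2$ is invertible. Let $X$ be a
separated regular noetherian scheme of finite dimension, with a morphism to
$S$. Let $Y\subset X$ be a regular closed subscheme of pure codimension $1$.
Put $N=\O_X(Y)$, with canonical section $\tau$. The map $\pa$ is defined by
Gabber's purity theorem. It commutes with morphisms of regular pairs under
which the divisor pulls back to the divisor with multiplicity one ([B-N],
Section 2).

\head{Characteristic classes}

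By Jardine [J], $H^*(BO(r)_S)=H^*(S)[w_1,\ldots,w_r]$, and the $w_i$ obey the
Whitney sum formula. So $df$ is defined on virtual triples as before, for
every $f\in\FF_2[w_1,w_2,\ldots]$.

\begin{lemma}\label{etalespan}
As an $H^*(S)$-module, $H^*(BGO(r)_S)$ is generated by the Chern polynomials
and the classes $df$.
\end{lemma}

\proof For odd $r$ we have $\lambda=0$, so $d$ is onto. Let $r$ be even, and
let $M$ be the submodule generated by the stated classes. It is stable under
multiplication by $\lambda$, since $\lambda\,df=0$. The operator $s=\iota^*d$
is $H^*(S)$-linear and vanishes on $\im(\iota^*)$.

Reduction modulo $H^{>0}(S)$ is restriction to a geometric point of $S$.
There, by [H-N 1] and [Bh], $\iota^*c_i$ becomes $w_i^2$, and $s$ becomes the
derivation $s_0=\sum w_{2i-1}\,\pa/\pa w_{2i}$, whose kernel is
$\FF_2[w_2^2,\ldots,w_r^2]+\im(s_0)$.

Let $x\in\ker(s)$ be homogeneous. Its component of lowest degree in $H^*(S)$
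lies in $H^*(S)\otimes\ker(s_0)$. So we can remove that component by
subtracting an element of $\iota^*M$, changing only components of higher
degree in $H^*(S)$. After finitely many steps we find $x\in\iota^*M$. Hence
every class on $BGO(r)_S$ lies in $M$ modulo $\ker(\iota^*)=(\lambda)$, and we
conclude by induction on the degree. \qed

\head{Residues and the boundary formula}

By the Jouanolou--Thomason device ([W], Section 4), some torsor over $X$ under
a vector bundle is an affine scheme. Passing to it changes neither the
cohomology of $X-Y$ and $Y$ nor the map $\pa$. So we assume that $X$ is affine.

Let $X^h$ be the henselization of $X$ along $Y$, and let $U=X^h-Y$. Both are
affine, regular and noetherian. By Hensel's lemma, non-degenerate triples and
their isometries lift from $Y$ to $X^h$. Thus $G(X^h,M)=G(Y,M_Y)$ for each
line bundle $M$.

Let $\T=(E,L,b)$ be a non-degenerate triple on $X-Y$. Choose an extension
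$L_0$ of $L$ to $X$, and put $L_1=L_0\otimes N^{-1}$. A {\bf residue pair} is
now a pair $\rho_i\in G(Y,L_i)$ whose lifts $\tilde\rho_i$ to $X^h$ satisfy
$\T=\tilde\rho_0+\tau\tilde\rho_1$ in $G(U,L_0)$.

\begin{theorem}\label{etale}
Every non-degenerate triple $\T$ on $X-Y$ has a residue pair. The Chern
polynomials of $\T$ have boundary zero. For any residue pair and any
$f\in\FF_2[w_1,w_2,\ldots]$, with coproduct $\sum f'\otimes f''$, we have
$$\pa\big((df)(\T)\big)=\sum(df')(\rho_0)\cdot(df'')(\rho_1).$$
\end{theorem}

As $\pa$ is $H^*(S)$-linear, Lemma \ref{etalespan} shows that this determines
the boundary of every characteristic class.

\proof Since $X$ is regular, $K_0(X)\to K_0(X-Y)$ is onto. So the Chern
polynomials of $\T$ extend to $X$, and have boundary zero.

The existence of residues follows from two theorems on Witt groups of regular
schemes. Balmer's localization sequence [Ba]
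$$W(X^h,L_0)\to W(U,L_0)\to W^1_Y(X^h,L_0)$$
is exact, and Gille's d\'evissage theorem [G] says that push-forward is an
isomorphism $W(Y,L_0\otimes N)\to W^1_Y(X^h,L_0)$.

Let $\V$ be a non-degenerate $L_1$-valued triple on $X^h$. The boundary of
$\tau\V$ in Balmer's sequence is the cone of its form. Up to sign, this is the
push-forward of $(\V\otimes N)_Y$ (see [B-C]). As all non-degenerate triples
lift from $Y$, we can choose $\V_1$ so that $\tau\V_1$ and $\T$ have the same
boundary. By exactness, $\T=\V_0+\tau\V_1$ in $W(U,L_0)$ for some $\V_0$ on
$X^h$. Since $U$ is affine and $2$ is invertible, this means that
$$\T=\V_0+\hyp_{L_0}(x)+\tau\V_1\quad\mbox{in }G(U,L_0)$$
for some $x\in K_0(U)$. The class $x$ extends to $X^h$ by regularity, which
gives a residue pair.

For the formula, consider the virtual triple
$\rho=\pi^*\tilde\rho_0+\tau\tilde\rho_1$ on the $\mathbb G_m$-torsor
$\pi:N_o\to X^h$, formed with the tautological section. The calculation with
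$\Phi$ in Section 4 and the mod $2$ part of Lemma \ref{double} use only the
Whitney formula, base change, the projection formula and the edge
homomorphism of a torus bundle. All of these are available in \'etale
cohomology, and so
$$\pa_N\big((df)(\rho)\big)=\sum(df')(\tilde\rho_0)\,(df'')(\tilde\rho_1)
\quad\mbox{in }H^*(X^h).$$
The canonical section of $N$ maps $X^h$ to the total space of $N$. It pulls
the zero section back to $Y$ with multiplicity one, and it pulls $\rho$ back
to $\T_U$. Compatibility of $\pa$ with this morphism, and with
$(X^h,Y)\to(X,Y)$, gives the result. \qed

\section{Sample calculations}

We return to the setting of the Main Theorem, with coefficients $\FF_2$, and
let $(\rho_0,\rho_1)$ be any residue pair. In even rank, a monomial in
$\lambda$, $b_{4j}$, $a_{2i-1}$, $d_T$ is either a Chern polynomial or has the
form $x\cdot df=d(\iota^*(x)f)$. So it is enough to know the boundaries of the
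classes $dw_I$, where $w_I=w_{i_1}\cdots w_{i_k}$ for a sequence
$I=(i_1,\ldots,i_k)$ of non-negative integers. For all $j\ge0$ put
$a_j=dw_{j+1}$, and let $a=\sum a_j$. The class $a_0$ is the rank mod $2$. In
even rank, $a_1$ is the discriminant. Part (iii) of the Main Theorem now reads
as follows.

\begin{corollary}\label{monomials}
We have
$$\pa\big((dw_I)(\T)\big)=\sum_{J+K=I}(dw_J)(\rho_0)\,(dw_K)(\rho_1),$$
where sequences are added termwise. In particular
$\pa\,a(\T)=a(\rho_0)\,a(\rho_1)$.
\end{corollary}

In odd rank $r$, the quadric invariants are the polynomials in the
Stiefel-Whitney classes $\wh w_i$ of the associated $SO(r)$-bundle [H-N 2].
One residue, $\rho_{\rm odd}$, has odd rank, and the other, $\rho_{\rm ev}$,
has even rank.

\begin{corollary}\label{odd}
Let $r$ be odd. After tensoring both residues with a line bundle, we may
assume that $\rho_{\rm odd}$ is $\O$-valued with
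$w_1(\rho_{\rm odd})=a_1(\rho_{\rm ev})$. The total class $\wh w$ then
satisfies
$$\pa\,\wh w(Q_{X-Y})=w(\rho_{\rm odd})\,a(\rho_{\rm ev}).$$
\end{corollary}

\proof The line bundle of values of $\rho_{\rm odd}$ is a square, so a twist
makes it trivial. A further twist by an orthogonal line bundle changes
$w_1(\rho_{\rm odd})$ at will, and does not change $a_1(\rho_{\rm ev})$. Now
$\rho_{\rm ev}$ takes values in $N^{\pm1}$, and we identify $(N^{\pm1})_o$
with $N_o$. By (\ref{pair}), $Q$ is represented on $N_o$ by an orthogonal
bundle of class $\pi^*\rho_{\rm odd}+\rho_{\rm ev}^o$. Its $w_1$ vanishes,
because $w_1(\rho_{\rm ev}^o)=\pi^*a_1(\rho_{\rm ev})$. Hence
$\wh w(Q)=\pi^*w(\rho_{\rm odd})\,w(\rho_{\rm ev}^o)$, and we apply $\pa$. \qed

\head{Examples}

\example\label{conics} {\bf Rank $3$ degenerating to rank $1$ }
Let $X=\C^*\times\C$ with coordinates $(y,t)$, let $Y=\{t=0\}$, and let $\xi$
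generate $H^1(\C^*)$. The forms $\langle1,t,t\rangle$ and
$\langle1,t,yt\rangle$ have the same restriction to $Y$, and both have $m=2$.
Their residues $\rho_1$ are $\langle1,1\rangle$ and $\langle1,y\rangle$. So
$\pa\wh w_2$ is $0$ for the first and $\xi$ for the second, in agreement with
the tame symbol. Thus no formula in $Q_Y$ and $m$ alone can hold in corank $2$.

\example {\bf Rank $4$ degenerating to rank $2$ }
Let a holomorphic bundle of quadric surfaces degenerate into pairs of distinct
planes, with $m=2$. By Remark \ref{transversal}, the residues are triples of
rank $2$. Let $x=a_1(\rho_0)$ and $z=a_1(\rho_1)$. Write
$w(\rho_0^o)=1+x+u$ and $w(\rho_1^o)=1+z+v$. Then $u^2$ and $v^2$ come from
$Y$. The double Gysin map is $H^*(Y)$-linear, kills $1$, $u$ and $v$, and
takes $uv$ to $xz$. For $\rho_0^o+\rho_1^o$ we have
$$w_1=x+z,\quad w_2=u+v+xz,\quad w_3=xv+zu,\quad w_4=uv.$$
By [H-N 2], the quadric invariants in rank $4$ are generated by $\lambda$,
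$a_1=dw_2$, $a_1a_3+b_4=d(w_1w_4)+b_4$ and
$a_3^2+a_1d_{\{1,2\}}=d(w_3w_4+w_1w_2w_4)$. Their boundaries are
\begin{eqnarray*}
\pa\lambda\ =\ \pa a_1&=&0,\\
\pa(a_1a_3+b_4)&=&xz(x+z),\\
\pa(a_3^2+a_1d_{\{1,2\}})&=&x^2z^2(x+z).
\end{eqnarray*}

\example\label{jump} {\bf Rank $5$ with jumping corank }
Let $Y=\C^*\times\PP^1$ and $X=Y\times\C$, with $y$, $t$, $\xi$ as above. Let
$h$ generate $H^2(\PP^1)$, and let $\sigma$ be a non-zero holomorphic section
of $\O(1)$. On $\O^{\oplus2}\oplus\O(1)\oplus\O\oplus\O(-1)$ take
$$b=\langle1,y\rangle\oplus
\begin{pmatrix}0&0&t\\0&t&\sigma\\t&\sigma&0\end{pmatrix},
\qquad\det(b)=-yt^3.$$
On $Y$ the corank is $1$ where $\sigma\ne0$, and $3$ where $\sigma=0$. Scaling
$\sigma$ to zero is a homotopy of degenerations, so
$\rho_0=\langle1,y\rangle$ and $\rho_1=\langle1\rangle\oplus\hyp(\O(1))$.
Corollary \ref{odd} gives
$$\pa\wh w=(1+\xi)(1+h)\,\xi=\xi+\xi h.$$
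Thus $\pa\wh w_4=\xi h$ is non-zero. It restricts to zero on the open set
$\C^*\times\C\subset Y$ where the degeneration is mild. So it is detected
neither by applying (\ref{HN}) there nor at the generic point of $Y$.

\section*{References}\addcontentsline{toc}{section}{References}

{\parindent=0pt\parskip=3pt

[Ba] Balmer, P. : Witt groups. In {\sl Handbook of K-theory}, Springer (2005)
539--576.

[B-C] Balmer, P. and Calm\`es, B. : Geometric description of the connecting
homomorphism for Witt groups. Doc. Math. {\bf 14} (2009) 525--550.

[B-L] Barge, J. and Lannes, J. : {\sl Suites de Sturm, indice de Maslov et
p\'eriodicit\'e de Bott}. Birkh\"auser (2008).

[Bh] Bhaumik, S. : Characteristic classes for $GO(2n)$ in \'etale cohomology.
arXiv:1201.4628.

[B-N] Bhaumik, S. and Nitsure, N. : Quadric invariants and degeneration in
smooth-\'etale cohomology. arXiv:1302.0092.

[Bo] Bott, R. : The stable homotopy of the classical groups. Ann. of Math.
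{\bf 70} (1959) 313--337.

[Br] Brown, E.H. : The cohomology of $BSO_n$ and $BO_n$ with integer
coefficients. Proc. Amer. Math. Soc. {\bf 85} (1982) 283--288.

[B-D] Byrnes, C.I. and Duncan, T.E. : On certain topological invariants
arising in system theory. In {\sl New Directions in Applied Mathematics},
Springer (1982).

[G-M-S] Garibaldi, S., Merkurjev, A. and Serre, J.-P. : {\sl Cohomological
Invariants in Galois Cohomology}. Amer. Math. Soc. (2003).

[G] Gille, S. : The general d\'evissage theorem for Witt groups of schemes.
Arch. Math. {\bf 88} (2007) 333--343.

[H-N 1] Holla, Y.I. and Nitsure, N. : Characteristic classes for $GO(2n,\C)$.
arXiv:math/0003147.

[H-N 2] Holla, Y.I. and Nitsure, N. : Topology of quadric bundles.
arXiv:math/0008104.

[J] Jardine, J.F. : Universal Hasse-Witt classes. Contemp. Math. {\bf 83}
(1989) 83--100.

[K-S-W] Karoubi, M., Schlichting, M. and Weibel, C. : Grothendieck-Witt groups
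of some singular schemes. arXiv:2004.07779.

[K] Kuznetsov, A. : Quadric bundles and hyperbolic equivalence. Geom. Topol.
{\bf 28} (2024) 1287--1339.

[M] Milnor, J. : {\sl Morse Theory}. Princeton University Press (1963).

[N] Nitsure, N. : Topology of conic bundles. J. London Math. Soc. (2)
{\bf 35} (1987) 18--28.

[S] Springer, T.A. : Quadratic forms over fields with a discrete valuation I.
Indag. Math. {\bf 17} (1955) 352--362.

[W] Weibel, C. : Homotopy algebraic K-theory. Contemp. Math. {\bf 83} (1989)
461--488.

}

\end{document}
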